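\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\defc}{\textnormal{def}}

\title{A Stronger Hyperbolicity Theorem for Correspondence Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a plane graph that is critical for extending 5-correspondence colourings of its outer cycle $C$. Postle and Smith-Roberge proved that $|V(G)|\le 51|V(C)|$; in the special case of list colouring, Postle and Thomas had proved that $|V(G)|\le 19|V(C)|$. We show that $|V(G)|\le 5|V(C)|$. More precisely, if $G$ has $n\ge 2$ vertices off $C$, then its deficiency is at least $(n+9)/4$. The coefficient $1/4$ replaces $1/50$, and cannot be raised above $1/2$. It follows that the embedded graphs critical for 5-correspondence colouring have Cheeger constant $4$. It also follows that every $n$-vertex planar graph has at least $3^{n/5}$ colourings from each 5-correspondence assignment, which improves the recent bound $2^{n/7}$ of Dvo\v{r}\'ak and Smith-Roberge.
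\end{abstract}

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

In list colouring, which goes back to Vizing \cite{vizing} and to Erd\H{o}s, Rubin, and Taylor \cite{ert}, each vertex must be coloured from its own set of colours. Dvo\v{r}\'ak and Postle \cite{dp} went a step further by letting each edge decide which pairs of colours are in conflict. All our graphs are finite and simple.

\begin{definition}
A \emph{correspondence assignment} $(L,M)$ for a graph $G$ consists of a set $L(v)$ of colours for each vertex $v$, and a matching $M_{uv}$ (not necessarily perfect) between $\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$. It is a \emph{$k$-correspondence assignment} if all lists have size at least $k$. An \emph{$(L,M)$-colouring} selects a colour $\varphi(v)\in L(v)$ for each vertex $v$ so that no $M_{uv}$ joins $(u,\varphi(u))$ to $(v,\varphi(v))$.
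\end{definition}

List colouring is the case where each $M_{uv}$ matches equal colours. Thomassen \cite{thom94} showed that lists of size five suffice for planar graphs, and his argument remains valid for correspondence colouring \cite{dp}. To pass from the plane to other surfaces, one needs to understand what can prevent a colouring of a cycle from extending to the disk it bounds. This leads to the following notion.

\begin{definition}
Let $(L,M)$ be a correspondence assignment for $G$, and let $C$ be a proper subgraph of $G$. We call $G$ \emph{$C$-critical} if, whenever $C\subseteq G'\subsetneq G$, some $(L,M)$-colouring of $C$ extends to $G'$ and not to $G$. We call $G$ \emph{critical for 5-correspondence colouring} if, for some 5-correspondence assignment, $G$ has no colouring while all its proper subgraphs have one.
\end{definition}

Suppose that $G$ is a $C$-critical plane graph with outer cycle $C$, and that the vertices off $C$ have five colours each. For ordinary colouring, Thomassen \cite{thom97} bounded $|V(G)|$ by a function of $|V(C)|$. For list colouring, Dvo\v{r}\'ak, Lidick\'y, Mohar, and Postle \cite{dlmp} found a quadratic bound for a single precolouring of $C$, and Postle and Thomas then obtained a linear bound.

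\begin{thm}[Postle and Thomas, \cite{pt16}]\label{thm:pt}
Let $G$ be a plane graph with outer cycle $C$. If $G$ is $C$-critical for an assignment of lists of size at least five, then $|V(G)|\le 19|V(C)|$.
\end{thm}

Their proof compares the lists of adjacent vertices in a way that has no counterpart for correspondence colouring. Postle and Smith-Roberge overcame this with a larger constant. Both papers bound the \emph{deficiency}
\[
\defc(G|C):=|E(G)\setminus E(C)|-3|V(G)\setminus V(C)|
\]
from below; by Euler's formula, it is at most $|V(C)|-3$.

\begin{thm}[Postle and Smith-Roberge, \cite{ps}]\label{thm:ps}
Let $G$ be a plane graph with outer cycle $C$ and with $n\ge2$ vertices off $C$. If $G$ is $C$-critical for a 5-correspondence assignment, then $\defc(G|C)\ge \frac{n}{50}+\frac{23}{10}$ and $|V(G)|\le 51|V(C)|$.
\end{thm}

To our knowledge, these are the best bounds to date. Our main result improves both.

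\begin{thm}\label{thm:main}
Let $G$ be a plane graph with outer cycle $C$ and with $n\ge2$ vertices off $C$. If $G$ is $C$-critical for a correspondence assignment in which every vertex off $C$ has at least five colours, then
\[
\defc(G|C)\ge \frac{n+9}{4}\qquad\text{and}\qquad |V(G)|\le 5|V(C)|-21 .
\]
\end{thm}

The full form of Theorem \ref{thm:ps} (Theorem 3.21 in \cite{ps}) has three parameters and two additional boundary terms. We check in Subsection \ref{subsec:deficiency} that Theorem \ref{thm:main} implies it for every admissible choice of the parameters.

Both inequalities in Theorem \ref{thm:main} are attained when $n=3$. Moreover, for every odd $n\ge3$ there is an example with deficiency $(n+3)/2$ (Proposition \ref{prop:lower}). Thus the coefficient $1/4$ is within a factor of two of the optimal one, which we do not determine.

In terms of certificates for precolouring extension, we obtain the following.

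\begin{thm}\label{thm:certificate}
Let $G$ be a plane graph with outer cycle $C$ and 5-correspondence assignment $(L,M)$. There is a graph $G'$ with $C\subseteq G'\subseteq G$ and $|V(G')|\le 5|V(C)|$ such that an $(L,M)$-colouring of $C$ extends to $G$ if and only if it extends to $G'$.
\end{thm}

Bounds of this kind are the input to the theory of hyperbolic families of Postle and Thomas \cite{pt18}, and to the linear-time algorithms of Dvo\v{r}\'ak and Kawarabayashi \cite{dk}.

\begin{definition}[\cite{pt18}]
A family of graphs embedded in surfaces is \emph{hyperbolic} with \emph{Cheeger constant} $c$ if each member $G$ has the following property. If a closed curve meets $G$ only in vertices, does so $k$ times counted with multiplicity, and bounds an open disk containing a vertex of $G$, then this disk contains at most $c(k-1)$ vertices of $G$.
\end{definition}

The next theorem is proved in \cite{ps} with $50$ in place of $4$.

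\begin{thm}\label{thm:cheeger}
The embedded graphs that are critical for 5-correspondence colouring form a hyperbolic family with Cheeger constant $4$.
\end{thm}

Our last application concerns the number of colourings. Postle and Smith-Roberge \cite{psexp} deduced from Theorem \ref{thm:ps} that an $n$-vertex planar graph has at least $2^{n/67}$ colourings from any 5-correspondence assignment. Dvo\v{r}\'ak and Smith-Roberge \cite{ds} recently raised this to $2^{n/7}\approx1.104^n$. Their result holds in the more restrictive setting of weak degeneracy, which we do not consider. For correspondence colouring we prove a larger bound.

\begin{thm}\label{thm:count}
A planar graph with $n$ vertices has at least $3^{n/5}\approx 1.246^n$ colourings from every 5-correspondence assignment.
\end{thm}

In the special case of list colouring, the polynomial method gives the still larger bound $5^{n/4}$ \cite{bosek}.

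\subsection{Outline of Paper}

Section \ref{sec:ideas} describes the proof informally and identifies the ideas taken from earlier work. Section \ref{sec:prelims} sets up our tools and ends with the technical result, Theorem \ref{thm:potential}, from which everything else follows. That theorem is proved in Section \ref{sec:proof}. Section \ref{sec:implications} derives the theorems stated above and gives the examples. The only colouring result we use without proof is Thomassen's theorem (Theorem \ref{thm:thomassen}).

%======================================================================
\section{Challenges and Main Ideas in the Proof of Theorem \ref{thm:potential}}\label{sec:ideas}
%======================================================================

Once $C$ is coloured and deleted, we are left with a plane graph whose short lists all lie on the outer face. If it cannot be coloured, then by Thomassen's theorem some list has size at most two. Colouring a vertex with two colours leaves the deficiency unchanged, but may create new lists of size two. The proofs in \cite{pt16} and \cite{ps} follow this process for two and three steps, respectively, and then find a reducible configuration. They control the degrees along the way by adding boundary terms to the inequality. These terms and all the steps must be paid for from one unit of deficiency, which keeps the coefficient of $n$ small.

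We use no boundary terms, and we let the process run along the outer cycle for as long as it can. It sweeps out a set $T$ of outer vertices, which may be arbitrarily large. We would like to colour $T$ so that every other vertex keeps three colours, and then apply Thomassen's theorem. There are two obstacles.

The first is local: a vertex may lose too many colours to a short stretch of $T$. We exclude a few patterns of at most five vertices on the outer cycle, and show that in their absence all such losses can be avoided simultaneously.

The second is that a vertex may have neighbours in distant parts of $T$. We therefore work only in a smallest suitable region cut off by a path with one or two edges. The first edge of this path serves as the precoloured edge in Thomassen's theorem. As a result, the whole region can be discarded at the cost of deleting two colours, or of deleting one colour and colouring one vertex. The key point is that this cost does not depend on the size of $T$.

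Several ingredients come from earlier work. Deficiency, and the principle that a reduction which leaves part of the graph unused yields a gain, are due to Postle and Thomas \cite{pt16}. We phrase them in the style of the potential method of Kostochka and Yancey \cite{ky}. Colouring a vertex so that a neighbour loses nothing is a standard device, formalized by Bernshteyn and Lee \cite{bl}. Colouring two vertices so that they remove the same colour from a common neighbour is used throughout \cite{ps}. Lemma \ref{lem:fan} is a variant of Thomassen's observations on broken wheels \cite{thom07}. Finally, the idea of counting extensions by an induction on deficiency, used for Theorem \ref{thm:count}, is from \cite{psexp}.

%======================================================================
\section{Preliminaries}\label{sec:prelims}
%======================================================================

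A vertex of a plane graph is \emph{outer} if it is incident with the outer face, and \emph{inner} otherwise. Subgraphs inherit their drawings, and when lists are shortened the matchings are restricted accordingly. For disjoint vertex sets $X$ and $Y$, we write $e(X)$ for the number of edges within $X$ and $e(X,Y)$ for the number of edges between $X$ and $Y$.

Given a correspondence assignment $(L,M)$, we put $\ell(v):=|L(v)|$, and call $v$ a \emph{$k$-vertex} if $\ell(v)=k$. (This refers to the list, not the degree.) A colour $c$ of $u$ \emph{blocks} a colour $d$ of a neighbour $v$ if $M_{uv}$ joins $(u,c)$ to $(v,d)$. It \emph{spares} $v$ if it blocks no colour of $v$. At least $\ell(u)-\ell(v)$ colours of $u$ spare $v$.

\begin{thm}[Thomassen \cite{thom94}; see \cite{dp} for correspondence colouring]\label{thm:thomassen}
Let $G$ be a plane graph, and let $P$ be a possibly empty path with at most two vertices in the boundary of its outer face. Suppose that in a correspondence assignment for $G$ each inner vertex has at least five colours, and each outer vertex not on $P$ has at least three. Then every colouring of $P$ extends to $G$.
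\end{thm}

We also need two elementary lemmas.

\begin{lemma}\label{lem:pair}
Let $v$ be a $4$-vertex with distinct neighbours $p$ and $q$, where $p$ is a $3$-vertex. For all but at most one colour $c$ of $q$, there is a colour $c'$ of $p$ such that $c$ and $c'$ together block at most one colour of $v$.
\end{lemma}
\begin{proof}
If a colour of $p$ spares $v$, take it as $c'$. Otherwise the colours of $p$ block three of the four colours of $v$, and $c$ can fail only if it blocks the fourth.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $xy_1\cdots y_kx'$ be a path with $k\ge1$, and let $z$ be a vertex not on it. Suppose that $y_1,\dots,y_k,x'$ are $3$-vertices, and that each $y_i$ has degree three and is adjacent to $z$. For each colour of $x$ there is a colour of $x'$ such that, whatever colour $z$ receives, $y_1,\dots,y_k$ can be coloured with no conflict on any edge incident with them.
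\end{lemma}
\begin{proof}
Let $A$ consist of two colours of $y_1$ not blocked by the colour of $x$. If a colour of $z$ blocks nothing in $A$, then for any colour of $x'$ we can colour $y_k,\dots,y_1$ greedily in this order, using a colour of $A$ at $y_1$. There are at most two other colours of $z$. For each of them, colour $y_1,\dots,y_k$ greedily in this order, ignoring $x'$; this blocks at most one colour of $x'$. Some colour of $x'$ is blocked in neither case.
\end{proof}

\subsection{Critical Subgraphs}

It is convenient to forget the precoloured cycle and remember only its effect on the lists.

\begin{definition}
A \emph{patch} is a plane graph $H$ with a correspondence assignment such that $\ell(v)\le5$ for all vertices $v$, with equality if $v$ is inner. An \emph{obstruction} is a patch $H$ that has no colouring, but such that $H-v$ has a colouring for every vertex $v$.
\end{definition}

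Every patch with no colouring has an induced subgraph that is an obstruction.

\begin{prop}\label{prop:facts}
If $H$ is an obstruction, then
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item $H$ is connected, and $\deg(v)\ge\ell(v)$ for every vertex $v$;
\item some vertex $v$ has $\ell(v)\le2$; and
\item no cycle of length at most four has a vertex in its interior.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) follows from minimality, and (2) from Theorem \ref{thm:thomassen}. For (3), suppose that such a cycle has a nonempty set $I$ of vertices in its interior, and colour $H-I$. In the subgraph drawn in the closed disk, delete all vertices of the cycle except two consecutive ones, and remove from the lists on $I$ the colours blocked by the deleted vertices. Theorem \ref{thm:thomassen} extends the colouring to $I$, a contradiction.
\end{proof}

\subsection{Deficiency}\label{subsec:deficiency}

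We first compare Theorem \ref{thm:main} with Theorem 3.21 of \cite{ps}. Under the same hypotheses, the latter asserts that
\[
\defc(G|C)\ge \varepsilon n+\alpha(b+q)+3-\gamma .
\]
Here $b$ and $q$ count the vertices off $C$ that share an edge and a face, respectively, with a vertex of $C$. The positive parameters satisfy $2\varepsilon\le\alpha$, $14\alpha+7\varepsilon\le\gamma$, and $\gamma+6\alpha+3\varepsilon\le1$, so that $2\alpha+\varepsilon\le\frac1{10}$. As $b,q\le n$, the right-hand side is at most
\[
3+(2\alpha+\varepsilon)(n-7)\le\max\Big\{3,\frac{n+23}{10}\Big\}\le\Big\lceil \frac{n+9}{4}\Big\rceil .
\]
Since deficiency is an integer, Theorem \ref{thm:main} implies this assertion.

For patches, we measure deficiency with the following function.

\begin{definition}
The \emph{potential} of a set $X$ of vertices in a patch is
\[
\rho(X):=\sum_{v\in X}\big(4\ell(v)-7\big)-4e(X).
\]
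\end{definition}

Thus $2$-, $3$-, $4$-, and $5$-vertices contribute $1$, $5$, $9$, and $13$, respectively. If a patch on $n$ vertices arises from $G$ by deleting a chordless precoloured cycle $C$, with one colour lost for each edge to $C$, then its potential is $n-4\,\defc(G|C)$.

\begin{definition}
Let $H$ be a patch with lists $L$. A possibly empty set $Z\subseteq V(H)$ is \emph{anchored} if each component of $H[Z]$ contains an outer vertex of $H$. A \emph{reduction} of $H$ is a triple $(Z,U,L')$, where $Z$ is anchored, $U$ is a proper subset of $V(H)$ disjoint from $Z$, and $L'(v)\subseteq L(v)$ for $v\in U$, such that
\begin{itemize}[itemsep=0pt]
\item every colouring of $H[U]$ from the lists $L'$ extends to a colouring of $H$, and
\item the \emph{surplus} $s(v):=|L'(v)|-\ell(v)+|N(v)\cap Z|$ is nonnegative whenever $v\in U$ is an inner vertex of $H$.
\end{itemize}
\end{definition}

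\begin{lemma}\label{lem:reduction}
Let $(Z,U,L')$ be a reduction of an obstruction $H$, and let $\rho'$ denote potential with respect to $L'$. There is a set $R\subseteq U$ such that $H[R]$ with the lists $L'$ is an obstruction, $Z\cup R$ is anchored, and
\begin{equation}\label{eq:reduction}
\rho(Z\cup R)=\rho(Z)+\rho'(R)-4\sum_{v\in R}s(v).
\end{equation}
\end{lemma}
\begin{proof}
A vertex $v\in U$ with $|L'(v)|<5$ is outer in $H$ or has a neighbour in $Z$. As $Z$ is anchored, $v$ is outer in $H[U]$. Hence $H[U]$ with the lists $L'$ is a patch. It has no colouring, so it contains an obstruction $H[R]$. By Proposition \ref{prop:facts}, $H[R]$ is connected and has a vertex $v$ with $|L'(v)|\le 2$; thus $Z\cup R$ is anchored. Both sides of \eqref{eq:reduction} equal $\rho(Z)+\rho(R)-4e(Z,R)$.
\end{proof}

\subsection{Main Theorem}

An obstruction with one vertex has an empty list, and so has potential $-7$. Our technical result covers all other obstructions.

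\begin{thm}\label{thm:potential}
If $H$ is an obstruction with at least two vertices, then $\rho(V(H))\le-9$.
\end{thm}

%======================================================================
\section{Proof of Theorem \ref{thm:potential}}\label{sec:proof}
%======================================================================

Let $H$ be a counterexample with as few vertices as possible, let $(L,M)$ be its correspondence assignment, and put $V:=V(H)$. Thus $\rho(V)\ge-8$. Whenever we apply Lemma \ref{lem:reduction} to $H$, minimality gives
\begin{equation}\label{eq:induction}
\rho'(R)\le-7,\qquad\text{and}\qquad \rho'(R)\le-9\ \text{ if }|R|\ge2 .
\end{equation}

\subsection{Proper Subgraphs}

\begin{claim}\label{cl:gap}
Let $X$ be a nonempty anchored proper subset of $V$. Then $\rho(X)-\rho(V)$ is at least $7$. It is at least $9$ if $|V\setminus X|\ge2$, and at least $14$ if $H-X$ is disconnected.
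\end{claim}
\begin{proof}
We use induction on $|V\setminus X|$. Colour $H[X]$, and obtain $L'$ by deleting the blocked colours from the other lists. Then $(X,V\setminus X,L')$ is a reduction with no negative surplus. Let $R$ be given by Lemma \ref{lem:reduction}, so that $\rho(X)\ge\rho(X\cup R)-\rho'(R)$. If $X\cup R=V$, then $H-X$ is connected and the claim follows from \eqref{eq:induction}. Otherwise, induction gives $\rho(X)\ge(\rho(V)+7)+7$.
\end{proof}

\begin{claim}\label{cl:size}
Every vertex has at least two colours, $\rho(V)=-8$, and $|V|\ge8$.
\end{claim}
\begin{proof}
If $|V|=2$, then $\rho(V)\le-10$ by Proposition \ref{prop:facts} (1). So $|V|\ge3$, and Claim \ref{cl:gap} gives $4\ell(v)-7\ge\rho(V)+9\ge1$ for each outer vertex $v$. Hence all lists have size at least two. By Proposition \ref{prop:facts} (2) there is a $2$-vertex, and so $\rho(V)=-8$.

Since $\rho(V)\equiv|V|\pmod 4$, it remains to exclude $|V|=4$. In that case $e(V)+5=\sum_v\ell(v)\le2e(V)$, and $H\neq K_4$ by Proposition \ref{prop:facts} (3). Thus $H$ is $K_4$ minus an edge, and $\ell(v)=\deg(v)$ for all $v$. Colour one $3$-vertex so as to spare a $2$-vertex $y$. Then greedily colour the other $2$-vertex, the other $3$-vertex, and $y$, in this order. This colours $H$, a contradiction.
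\end{proof}

\begin{claim}\label{cl:2conn}
$H$ is $2$-connected.
\end{claim}
\begin{proof}
Suppose $v$ is a cutvertex. If $v$ is inner, then all outer vertices lie in one component of $H-v$, so another component $K$ has only $5$-vertices. Redraw $H[V(K)\cup\{v\}]$ with $v$ outer. By Theorem \ref{thm:thomassen}, a colouring of $H-V(K)$ extends to $K$, a contradiction. Hence $v$ is outer.

Write $H=H_1\cup H_2$, where $V(H_1)\cap V(H_2)=\{v\}$ and both graphs have at least two vertices. Let $A_i$ be the set of colours of $v$ that do not extend to $H_i$. Then $A_1\cup A_2=L(v)$. With the list $A_i$ at $v$, the graph $H_i$ is a patch with no colouring. It is an obstruction: $H_i-v$ is colourable, and for any other vertex $x$ of $H_i$, a colouring of $H-x$ gives $v$ a colour outside $A_{3-i}$ and hence in $A_i$. By minimality, both obstructions have potential at most $-9$. As $\ell(v)\le|A_1|+|A_2|$, we get $\rho(V)\le-9-9+7$, a contradiction.
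\end{proof}

Let $O$ be the outer cycle of $H$. By Claim \ref{cl:size} and Proposition \ref{prop:facts} (3), it has length at least five. For $v\in V(O)$, we write $v^-$ and $v^+$ for the vertices before and after $v$ in clockwise order, and call them the \emph{$O$-neighbours} of $v$.

We say that a set $Z\subseteq V(O)$ \emph{saves $k$} if there is a reduction $(Z,V\setminus Z,L')$ whose surpluses are nonnegative and sum to at least $k$.

\begin{claim}\label{cl:saving}
Let $Z\subseteq V(O)$ with $1\le|Z|\le5$. Then $\rho(Z)\ge1$. If $Z$ saves $1$ then $\rho(Z)\ge5$, and if $Z$ saves $2$ then $\rho(Z)\ge8$.
\end{claim}
\begin{proof}
As $|V\setminus Z|\ge3$, the first statement follows from Claim \ref{cl:gap}. Suppose $Z$ saves $k$, and let $R$ be given by Lemma \ref{lem:reduction}. If $Z\cup R=V$, then \eqref{eq:reduction} and \eqref{eq:induction} give $\rho(Z)\ge1+4k$. Otherwise, $R$ and $V\setminus(Z\cup R)$ are both nonempty and one of them has at least two vertices. Then Claim \ref{cl:gap} and \eqref{eq:induction} give $\rho(Z)\ge\rho(Z\cup R)-\rho'(R)\ge-8+7+9=8$.
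\end{proof}

\subsection{Patterns on the Outer Cycle}

\begin{definition}
An \emph{ear} is a vertex of degree two; it is necessarily a $2$-vertex of $O$. A \emph{fan vertex} is a vertex $y\in V(O)$ of degree three that has an inner neighbour adjacent to both $y^-$ and $y^+$. This neighbour is the \emph{hub} of $y$.
\end{definition}

Consecutive fan vertices of $O$ have the same hub. We describe a subpath of $O$, read in either direction, by its \emph{pattern}, the sequence of its list sizes. The superscript $\circ$ requires the vertex to be an ear, and the superscript $*$ requires it to be a fan vertex.

\begin{claim}\label{cl:patterns}
No subpath of $O$ has one of the following patterns.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $(2,2)$ or $(2,3,2)$.
\item $(3,2^\circ)$ or $(2,4,2^\circ)$.
\item $(3,2^*,3)$ or $(2,4,2^*,3)$.
\item $(2,3^*,3)$ or $(2,3,3^*,3)$.
\item $(2,3,4,2)$ or $(2,3,4,3,2)$.
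\item $(2,4,3^*)$.
\item $(2,4,2^*,4,2)$.
\end{enumerate}
\end{claim}
\begin{proof}
In each case we contradict Claim \ref{cl:saving}. Let $Z$ be the vertex set of the subpath, except that in (e) we omit the $4$-vertex. Let $y$ be the vertex with a superscript, if there is one. We colour all or part of $Z$, and obtain $L'$ by deleting the blocked colours from the lists outside $Z$. If $y$ is left uncoloured, we make sure that it can be coloured after all other vertices of $H$; each neighbour of $y$ outside $Z$ then gains one unit of surplus.

In (a), $\rho(Z)<0$. In (b)--(e), counting only the edges of the subpath already gives $\rho(Z)\le4$. As $\rho(Z)\ge1$, there are no other edges within $Z$, and it suffices to show that $Z$ saves $1$.

In (b) and (c), give each neighbour of $y$ in $Z$ a colour that spares $y$, and colour the remaining $2$-vertex, if any. Now $y$ has two unblocked colours and one neighbour outside $Z$. It can therefore be coloured last, and $Z$ saves $1$.

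In (d), greedily colour the vertices that precede $y$. Choose two unblocked colours of $y$, and give the final $3$-vertex a colour that blocks neither. Again $y$ can be coloured last, and $Z$ saves $1$.

In (e), use Lemma \ref{lem:pair} to colour the $O$-neighbours of the $4$-vertex so that they block at most one of its colours. Then colour the rest of $Z$ greedily. The $4$-vertex has positive surplus.

In (f), $\rho(Z)\le7$. Colour the $4$-vertex so as to spare $y$, and then colour the $2$-vertex. Now $y$ has three unblocked colours and two neighbours outside $Z$, so $Z$ saves $2$.

In (g), write the subpath as $t_1w_1yw_2t_2$, and let $z$ be the hub of $y$. No two $2$-vertices are adjacent, since they would have potential $-2$. Each of the edges $w_1w_2$, $t_1w_2$, and $w_1t_2$ would close a cycle of length at most four around $z$. So the subpath is induced, and $\rho(Z)=5$. For $i\in\{1,2\}$, let $A_i$ consist of two colours of $w_i$ that spare $y$.

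Suppose that a colour in some $A_i$ and a colour of $y$ together block at most one colour of $z$. Use these two colours, and then colour $t_i$. This shows that $\{t_i,w_i,y\}$ saves $1$, although its potential is $3$.

Hence the colours of $y$ block two colours of $z$, and each $A_i$ blocks two of the other three. Consequently some colour in $A_1$ and some colour in $A_2$ block the same colour of $z$. Use them at $w_1$ and $w_2$, colour $t_1$ and $t_2$, and leave $y$ to the end. The three neighbours $w_1,y,w_2$ cost $z$ only one colour, so $Z$ saves $2$, a contradiction.
\end{proof}

\subsection{Runs and Junctions}

We now define the set $T$ mentioned in Section \ref{sec:ideas}.

\begin{definition}
Delete all $4$- and $5$-vertices from the cycle $O$. A \emph{run} is a component of the resulting graph that contains a $2$-vertex; it is a path or all of $O$. A \emph{sink} is a $3$-vertex of a run such that both its $O$-neighbours are in the run and one of them is a $2$-vertex. A run is \emph{long} if it has a sink, and \emph{short} otherwise.
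\end{definition}

By Claim \ref{cl:patterns} (a), a short run has pattern $(2)$, $(2,3)$, or $(3,2,3)$.

\begin{definition}
A \emph{junction} is a $4$-vertex whose two $O$-neighbours lie in runs. A junction $w$ has \emph{type 1} if $w^-$ and $w^+$ are $2$-vertices. It has \emph{type 2} if $w^{++}$ is a junction and the path $w^-w\,w^+w^{++}w^{+++}$ has pattern $(3,4,2,4,3)$. All other junctions are \emph{open}. Let $T$ consist of the vertices of all runs and the junctions of types 1 and 2.
\end{definition}

If $w$ has type 2, then $w^{++}$ is open, since it is preceded by a $2$-vertex and followed by a $3$-vertex. The definitions also give the following two facts.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item Every $2$-vertex lies in a run, and so does every $3$-vertex with an $O$-neighbour in $T$.
\item Every $4$-vertex with both $O$-neighbours in $T$ is a junction.
\end{enumerate}

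\begin{claim}\label{cl:runs}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item If an ear $y$ has a neighbour in $T$, then $y^-$ is a junction of type 2, and so $y^+\notin T$.
\item If a fan vertex $y$ has both $O$-neighbours in $T$, then $y^-$, $y$, and $y^+$ are $3$-vertices of a long run, and none of them is a sink.
\item Every junction not of type 1 has an $O$-neighbour that is a $3$-vertex of a long run.
\end{enumerate}
\end{claim}
\begin{proof}
The letters below refer to Claim \ref{cl:patterns}.

For (1), a neighbour of $y$ in $T$ is neither in a run nor of type 1, by (a) and (b). So it has type 2, and the $2$-vertex $y$ is its successor.

For (2), we have $\ell(y)\le\deg(y)=3$. Suppose $\ell(y)=2$. Neither $O$-neighbour of $y$ has type 2, as the other would then be open. By (a), each is a $3$-vertex or has type 1, contrary to (c) or (g). Thus $\ell(y)=3$. By (f), neither $O$-neighbour of $y$ is a junction; so by (a) and (d), both are $3$-vertices. The three vertices therefore lie in one run, which is not short, and $y$ is not a sink. If $y^-$ or $y^+$ were a sink, we would have the second pattern in (d).

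For (3), an $O$-neighbour that is a $3$-vertex of a short run has a $2$-vertex on its other side. A junction violating (3) would therefore give a pattern in (e).
\end{proof}

\subsection{Dividing Paths}

For distinct $a,b\in V(O)$, let $O[a,b]$ be the clockwise subpath of $O$ from $a$ to $b$.

\begin{definition}
A \emph{dividing path} is a path $Q$, directed from $a\in V(O)$ to $b\in V(O)$, of one of two kinds:
\begin{itemize}[itemsep=0pt]
\item $Q=ab$, where either $ab$ is a chord of $O$, or $a$ is a $2$-vertex and $b=a^-$; or
\item $Q=aub$, where $u$ is inner and $a,b\in T$.
\end{itemize}
Let $H_Q$ be the subgraph of $H$ drawn in the closed disk bounded by $Q\cup O[a,b]$. The \emph{sector} of $Q$ is $V(H_Q)\setminus V(Q)$. A path of the first kind is \emph{essential} if its sector has at least two vertices. A path of the second kind is \emph{essential} if its sector is not contained in $T\cap N(u)$.
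\end{definition}

Every edge with an end in the sector of $Q$ belongs to $H_Q$. The sector of an inessential chord is a single ear. If $aub$ is inessential, then every vertex of $O[a,b]$ is in $T$ and adjacent to $u$, and $H_Q$ has no further vertices except $u$. In that case, by planarity, all internal vertices of $O[a,b]$ are fan vertices.

An essential dividing path exists: take $aa^-$ for any $2$-vertex $a$. For the rest of the proof, fix an essential dividing path $Q$ whose sector $S$ is as small as possible. We keep the names $a$, $b$, and (if it exists) $u$ for its vertices.

\begin{claim}\label{cl:sector}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item $|S|\ge2$.
\item If $Q=aub$, then $u$ has no neighbour in $S\cap T$.
\item Every chord of $O$ that meets both $S$ and $T$ is of the form $ww^{++}$, where $w$ is a junction of type 2 and $w^+$ is an ear in $S$.
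\item If $z\in S$ is inner, then its neighbours in $T$ are consecutive on $O[a,b]$, and all but the first and the last are fan vertices.
\end{enumerate}
\end{claim}
\begin{proof}
If (1) fails, then $Q=aub$ and $S=\{y\}$ for some $y$. Here $\ell(y)\le\deg(y)\le3$, so $y$ lies on $O$ between $a$ and $b$, and $y\in T$ by (T1). As $Q$ is essential, $y$ is not adjacent to $u$. Thus $y$ is an ear with both neighbours in $T$, contrary to Claim \ref{cl:runs} (1).

If $u$ has a neighbour $x\in S\cap T$, then the sectors of $aux$ and $xub$ partition $S\setminus\{x\}$. One of them contains a vertex outside $T\cap N(u)$, contrary to the choice of $Q$. This proves (2).

A chord as in (3) lies in $H_Q$. Direct it from its earlier to its later end on $O[a,b]$. Its sector is a proper subset of $S$, and hence is a single ear. Now (3) follows from Claim \ref{cl:runs} (1).

For (4), we may assume that $z$ has at least two neighbours in $T$. Let $x$ and $x'$ be the first and the last of them on $O[a,b]$. The sector of $xzx'$ is contained in $S\setminus\{z\}$. So $xzx'$ is inessential, and (4) follows.
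\end{proof}

\subsection{Colouring the Sector}

Let $P$ be the first edge of $Q$; that is, $P=ab$ or $P=au$. Two sets of vertices of $S\cap T$ will be coloured last.
\begin{itemize}[itemsep=0pt]
\item Let $F$ be the set of fan vertices in $S$ with both $O$-neighbours in $T\setminus V(P)$.
\item Call a junction $w$ of type 2 \emph{special} if $w\in S$ and $w$ is adjacent to $w^{++}$. Let $Y:=\{w^+: w\text{ is special}\}$. By Claim \ref{cl:sector} (3), $Y$ consists of ears in $S$.
\end{itemize}
The two \emph{guards} of an open junction $v$ are $v^{--}$ and $v^+$ if $v^-\in Y$, and are $v^-$ and $v^+$ otherwise. They belong to $T\setminus(F\cup Y)$.

\begin{claim}\label{cl:colouring}
There are colours $\varphi(x)\in L(x)$, for $x\in T\setminus(F\cup Y)$, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item There is no conflict on any edge of $O$.
\item For each maximal subpath of $O$ within $F$ and each colour of its hub, the subpath can be coloured with no conflict on any edge incident with its vertices.
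\item If $w$ is special, then $\varphi(w)$ spares $w^+$.
\item The guards of each open junction together block at most one of its colours.
\end{enumerate}
\end{claim}
\begin{proof}
For each open junction $v$, use Claim \ref{cl:runs} (3) to choose a guard $p(v)$ that is a $3$-vertex of a long run. Let $q(v)$ be the other guard. Call a colour of $q(v)$ \emph{acceptable for $v$} if, together with some colour of $p(v)$, it blocks at most one colour of $v$. By Lemma \ref{lem:pair}, at most one colour of $q(v)$ is not acceptable for $v$. We define $\varphi$ in five steps. Note that (1) imposes no condition on chords.

\emph{Step 1: the short runs outside $Y$.} Each vertex of a short run is an $O$-neighbour of at most one open junction. This is clear unless the run is a single $2$-vertex $t$. In that case, if $t^-$ and $t^+$ were both open junctions, then $t^{--}$ and $t^{++}$ would be $3$-vertices and $t^-$ would have type 2. Now colour the $2$-vertex of the run first, and then its $3$-vertices. We can do this without conflict on $O$, avoiding at most one unacceptable colour at each vertex.

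\emph{Step 2: the junctions $w$ of type 2.} If $w$ is special, then $w=q(w^{++})$. At least two colours of $w$ spare $w^+$, and we choose one that is acceptable for $w^{++}$. If $w$ is not special, choose any colour not blocked by $\varphi(w^+)$. In either case $w^-$ lies in a long run by Claim \ref{cl:runs} (3), and is still uncoloured.

\emph{Step 3: the ends of the long runs.} Such an end $x$ has exactly one $O$-neighbour $v$ outside its run. First treat all cases where $v$ is an open junction and $x=q(v)$, giving $x$ an acceptable colour. At this point every $q(v)$ has an acceptable colour. If $v$ is an open junction and $x=p(v)$, colour $x$ so that (4) holds for $v$. If $v$ has type 2, give $x$ a colour not blocked by $\varphi(v)$. In all other cases, colour $x$ arbitrarily.

\emph{Step 4: the rest of the long runs.} Fix a sink $r$ in the run. If the run is a path, we move from each of its ends towards $r$. If it is all of $O$, we colour a $2$-vertex next to $r$ arbitrarily, and move from there around $O$ to the other side of $r$.

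Suppose that $x$ has just been coloured and the next vertex $y$ is not $r$. If $y\notin F$, give $y$ a colour not blocked by $\varphi(x)$. If $y\in F$, let $x'$ be the first vertex beyond $y$ that is not in $F$. By Claim \ref{cl:runs} (2), the vertices from $y$ to $x'$ are $3$-vertices of the run other than $r$. Colour $x'$ as in Lemma \ref{lem:fan}, which secures (2), and continue from $x'$. Finally, colour the $3$-vertex $r$ so as to avoid conflict with its two $O$-neighbours.

\emph{Step 5: the junctions of type 1.} Each has four colours and two $O$-neighbours, so it can be coloured in accordance with (1).
\end{proof}

Put $D:=(S\cap T)\setminus(F\cup Y)$. If $Q=aub$ and $b$ lies in a run, put $Z:=\{b\}$; otherwise put $Z:=\emptyset$. Let $U:=V\setminus(S\cup Z)$. For $v\in U$, obtain $L'(v)$ from $L(v)$ by deleting each colour blocked by $\varphi(x)$ for some neighbour $x\in D\cup Z$.

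\begin{claim}\label{cl:lists}
All lists $L'(v)$ are nonempty. The surplus is at least $-1$ at the vertices of $\{a,b\}\setminus Z$, and is nonnegative at the other vertices of $U$.
\end{claim}
\begin{proof}
By Claim \ref{cl:sector} (2), the only vertices outside $S$ that can have a neighbour in $D$ are $a$ and $b$. Note that $a^-,b^+\notin S$. By Claim \ref{cl:sector} (3), a chord with an end in $D$ joins a special junction $w\in D$ to $w^{++}$, where $w^+\in Y$. So the only possible neighbour of $a$ in $D$ is $a^+$. Likewise, the only possible neighbour of $b$ in $D$ is $b^{--}$ if $b^-\in Y$, and $b^-$ otherwise. This proves the statement about surpluses.

Since all lists of $H$ have size at least two, $L'(v)$ can be empty only if $v=a$ is a $2$-vertex, $Z=\{b\}$, and $ab\in E(H)$. Then $\rho(\{a,b\})\le2$, so $H-\{a,b\}$ is connected by Claim \ref{cl:gap}. Hence $ab$ is not a chord, and so it is an edge of $O$. As $a\in T\setminus S$, the colour $\varphi(a)$ is defined, and it lies in $L'(a)$ by Claim \ref{cl:colouring} (1).
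\end{proof}

\begin{claim}\label{cl:extend}
Every colouring of $H[U]$ from the lists $L'$ extends to $H$.
\end{claim}
\begin{proof}
Take such a colouring, and use $\varphi$ on $D\cup Z$. By Claim \ref{cl:sector} (3), all edges within $D\cup Z$ are edges of $O$, so no conflict arises. It remains to colour $S\setminus T$, $F$, and $Y$.

Put $B:=D\cup(\{b\}\setminus V(P))$, and note that $B\subseteq T\setminus V(P)$. Let $v\in S\setminus T$. The coloured neighbours of $v$ lie in $B\cup V(P)$. We show that at least three colours of $v$ are not blocked from $B$.

Suppose first that $v$ is inner. By Claim \ref{cl:sector} (4), its neighbours in $T\setminus V(P)$ are consecutive on $O[a,b]$, and all but the first and the last belong to $F$. So $v$ has five colours and at most two neighbours in $B$.

Suppose next that $v$ is an open junction. If a chord joins $v$ to $w\in B$, then by Claim \ref{cl:sector} (3) we have $v=w^{++}$ and $w^+\in S$; hence $w\neq b$, and $w$ is special. Thus all neighbours of $v$ in $B$ are guards of $v$. If $b$ is one of them, then $b$ is an $O$-neighbour of $v$ and lies in a run, so $b\in Z$. All of them are therefore coloured by $\varphi$, and by Claim \ref{cl:colouring} (4) they block at most one of the four colours of $v$.

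In the remaining case, $v$ lies on $O$, and by Claim \ref{cl:sector} (3) its neighbours in $T$ are $O$-neighbours. By (T1) and (T2), there are at most $\ell(v)-3$ of them.

Now delete $S\cap T$ and $\{b\}\setminus V(P)$ from $H_Q$, and remove from the lists on $S\setminus T$ the colours blocked from $B$. The outer cycle of $H_Q$ contains $P$, all deleted vertices, and all of $S\cap V(O)$. So in the resulting graph, the edge $P$ and all vertices with fewer than five colours are incident with the outer face. Theorem \ref{thm:thomassen} extends the colouring of $P$ to $S\setminus T$.

By Claim \ref{cl:runs} (2), a maximal subpath of $O$ within $F$ lies between two $3$-vertices of $B$. These belong to $D\cup Z$, so Claim \ref{cl:colouring} (2) lets us colour the subpath. Finally, each ear in $Y$ has two colours and is spared by one of its two neighbours, so it can be coloured as well.
\end{proof}

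By Claims \ref{cl:lists} and \ref{cl:extend}, $(Z,U,L')$ is a reduction. Let $R$ be given by Lemma \ref{lem:reduction}. The lists $L'$ are nonempty, so $|R|\ge2$ and $\rho'(R)\le-9$. By \eqref{eq:reduction},
\[
\rho(Z\cup R)\le
\begin{cases}
0-9+8=-1 &\text{if } Z=\emptyset,\\
5-9+4=0 &\text{if } Z=\{b\}.
\end{cases}
\]
On the other hand, $Z\cup R$ is anchored and disjoint from $S$, and $|S|\ge2$. So $\rho(Z\cup R)\ge1$ by Claim \ref{cl:gap}. This contradiction proves Theorem \ref{thm:potential}.\qed

%======================================================================
\section{Implications}\label{sec:implications}
%======================================================================

For a set $X$ of vertices of a graph $G$, let $m(X)$ be the number of edges of $G$ with at least one end in $X$. The next lemma lets us treat precoloured cycles and disks in surfaces together.

\begin{lemma}\label{lem:peel}
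Let $G$ be a graph with a correspondence assignment, and let $X$ be a nonempty set of vertices with at least five colours each. Suppose that
\begin{itemize}[itemsep=0pt]
\item $G[X]$ has a plane drawing in which every vertex with a neighbour outside $X$ is outer, and
\item for each nonempty $X'\subseteq X$, some colouring of $G-X'$ does not extend to $G$.
\end{itemize}
Then $4m(X)-13|X|$ is at least $7$, and is at least $9$ if $|X|\ge2$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Take a colouring of $G-X$ that does not extend. Keep five colours at each vertex of $X$, and then delete those that are blocked. This makes $G[X]$ a patch with no colouring. Let $R$ be the vertex set of an induced obstruction in it. Its potential satisfies
\[
\rho(R)\ge13|R|-4e(R,V(G)\setminus X)-4e(R)=13|R|-4\big(m(X)-m(X\setminus R)\big).
\]
By Theorem \ref{thm:potential}, $\rho(R)\le-7$, and $\rho(R)\le-9$ if $|R|\ge2$. This settles the case $R=X$. Otherwise, since $G[R]$ is connected and contains an outer vertex of $G[X]$, the set $X\setminus R$ again satisfies the hypotheses. By induction, $4m(X)-13|X|\ge7+7$.
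\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $G$ is $C$-critical, Lemma \ref{lem:peel} applies to $X=V(G)\setminus V(C)$. Hence $\defc(G|C)\ge m(X)-3n\ge(n+9)/4$. Euler's formula gives $|E(G)|\le3|V(G)|-3-|V(C)|$; that is, $\defc(G|C)\le|V(C)|-3$. Therefore $n\le4|V(C)|-21$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:certificate}]
Choose $G'$ minimal such that $C\subseteq G'\subseteq G$ and the same colourings of $C$ extend to $G'$ as to $G$. Then $G'=C$ or $G'$ is $C$-critical. If $G'$ has at most one vertex off $C$, the bound is trivial; otherwise it follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
Let $G$ be an embedded graph that is critical for 5-correspondence colouring. Consider a closed curve that meets $G$ only in vertices, $k$ times in all, and bounds an open disk containing a nonempty set $X$ of vertices. Cut along the curve. We obtain a drawing, in a closed disk, of $X$ and all edges incident with $X$, with $k$ vertices on the boundary. In particular, $X$ satisfies the hypotheses of Lemma \ref{lem:peel}.

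If $k\le2$, then Theorem \ref{thm:thomassen} extends any colouring of $G-X$ to $G$, which is impossible. So we may join the $k$ boundary vertices into a cycle, and Euler's formula gives $m(X)\le3|X|+k-3$. By Lemma \ref{lem:peel}, $|X|\le4k-19\le4(k-1)$.
\end{proof}

We turn to the number of colourings.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume that $n\ge3$ and that all lists have size exactly five. By adding edges with empty matchings, we may also assume that the graph $G$ is a plane triangulation. For $U\subseteq V(G)$, put $\pi(U):=13|U|-4m(U)$. We prove the following by induction on $|U|$.
\begin{quote}
Suppose that $W=V(G)\setminus U$ induces a connected graph containing the outer triangle. If a colouring $\varphi$ of $G[W]$ extends to $G$, then it has at least $3^{\pi(U)/5}$ extensions.
\end{quote}
This is clear if $U=\emptyset$, so let $U\neq\emptyset$. Call a nonempty set $X\subseteq U$ \emph{attached} if $G[W\cup X]$ is connected, and put
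\[
\sigma(X):=13|X|-4e(X)-4e(X,W)=\pi(U)-\pi(U\setminus X).
\]
Choose an attached set $X$ for which $\mu:=\sigma(X)$ is minimum. Some face with all its vertices in $W$ shares an edge with a face that has a vertex in $U$. That vertex has at least two neighbours in $W$, and so $\mu\le5$. By induction applied to $U\setminus X$, it suffices to show that the extensions of $\varphi$ have at least $3^{\mu/5}$ distinct restrictions to $X$. This is trivial if $\mu\le0$.

Put $j:=2$ if $\mu=1$, and $j:=3$ if $2\le\mu\le5$. Then $j\ge3^{\mu/5}$. Deleting the colours blocked by $\varphi$ makes $G[U]$ a patch. Every vertex $x\in U$ with a neighbour in $W$ has $\sigma(\{x\})\ge\mu$, so all lists in this patch have size at least $j$. Let $v\in X$ have a neighbour in $W$, and suppose that the extensions of $\varphi$ use fewer than $j$ colours at $v$. Delete these colours from the list of $v$. The resulting patch has nonempty lists and no colouring, so it contains an induced obstruction on a set $R$ with $|R|\ge2$. By Proposition \ref{prop:facts}, $R$ is attached. Hence its potential is at least $\mu-4(j-1)\ge-6$, contrary to Theorem \ref{thm:potential}. This completes the induction.

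Now let $W$ be the vertex set of the outer triangle. It has at least $60$ colourings, and each extends to $G$ by Theorem \ref{thm:thomassen}, applied after deleting one vertex of $W$. Here $\pi(U)=13(n-3)-4(3n-9)=n-3$. So $G$ has at least $60\cdot3^{(n-3)/5}\ge3^{n/5}$ colourings.
\end{proof}

Finally, we show how much room is left in Theorem \ref{thm:main}. The examples come from the classical non-colourable list assignments on Gallai trees \cite{ert}, and already apply to list colouring.

\begin{prop}\label{prop:lower}
For every odd $n\ge3$, there is a graph satisfying the hypotheses of Theorem \ref{thm:main} with $\defc(G|C)=(n+3)/2$. For $n=3$, it can be chosen with $|V(G)|=5|V(C)|-21$.
\end{prop}
\begin{proof}
Write $n=2k+1$, and let $K$ be the chain of triangles $c_{i-1}d_ic_i$ for $1\le i\le k$, drawn with all vertices outer. Give each vertex of $K$ the list $\{1,\dots,5\}$. Associate the pair $\{1,2\}$ with the odd-numbered triangles and $\{3,4\}$ with the even-numbered ones. For each $v\in V(K)$ and each colour $c$ not associated with a triangle containing $v$, attach to $v$ a new leaf with list $\{c\}$ in the outer face. Join the leaves by a cycle surrounding $K$, and subdivide each edge of this cycle by a vertex with list $\{6\}$. Call the resulting cycle $C$ and the resulting graph $G$. Every vertex of $K$ has degree five, so $\defc(G|C)=(5n-3k)-3n=(n+3)/2$.

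In an extension of the unique colouring of $C$, each of the $k$ triangles would need a vertex coloured outside its pair. Only $c_1,\dots,c_{k-1}$ can serve, and each can serve only one triangle. So the colouring does not extend to $G$.

If any edge not in $C$ is deleted, then what remains of $K$ is connected and contains a vertex $v$ of degree four in the resulting graph. We can then colour $K$ greedily in order of decreasing distance from $v$. Thus $G$ is $C$-critical.

For $n=3$, we may instead take $C$ to be a hexagon precoloured $3,4,5,3,4,5$, and join each vertex of the triangle $K$ to three consecutive vertices of $C$. This graph, which appears in \cite{bms}, has $9=5\cdot6-21$ vertices.
\end{proof}

\end{document}
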